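\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\xh{{\hat{x}}}
\newcommand\yh{{\hat{y}}}
\newcommand\Xh{{\hat{X}}}
\newcommand\Yh{{\hat{Y}}}
\newcommand\Zh{{\hat{Z}}}
\renewcommand\k{{\bf k}}

\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\def\Ker{\operatorname{Ker}}
\def\Sp{\operatorname{Sp}}
\def\Aut{\operatorname{Aut}}

\title{Tame automorphisms of the Weyl algebra\\ without finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Belov-Kanel and Kontsevich proved, by reduction modulo large primes, that
the tame automorphism groups of the Weyl algebra and of the polynomial
Poisson algebra are isomorphic. They asked for a proof in characteristic
zero. We give a short and elementary one, based on a degree estimate and a
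formal Gaussian integral in one variable.

\vspace{5mm}

\section{Introduction}

The purpose of this note is to give a direct proof of the following result
of A.~Belov-Kanel and M.~Kontsevich \cite[Theorem 1]{BK}.

\begin{thm}\label{thm:tame}
For every $n\ge 1$, the elementary automorphisms of the Weyl algebra and of
the Poisson algebra satisfy the same relations:
$$\Ker\rho^A_n=\Ker\rho^P_n\,\,.$$
\end{thm}

The notation is as follows. The Weyl algebra $A_n$ is generated over $\C$ by
$\xh_1,\dots,\xh_n,\yh_1,\dots,\yh_n$, with relations
$[\yh_i,\xh_j]=\delta_{ij}$ and $[\xh_i,\xh_j]=[\yh_i,\yh_j]=0$. The Poisson
algebra $P_n=\C[x_1,\dots,x_n,y_1,\dots,y_n]$ has the same brackets between
its generators. The group $\Sp(2n,\C)$ acts on both algebras by linear
substitutions, and a polynomial $F\in\C[x_1,\dots,x_n]$ acts on both by the
transvection
$$T_F:\quad x_i\mapsto x_i,\quad y_i\mapsto y_i+\partial_iF(x_1,\dots,x_n)$$
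(with hats in the case of $A_n$). This defines homomorphisms $\rho^A_n$ and
$\rho^P_n$ from the free product
$$G_n:=\Sp(2n,\C)*\left(\C[x_1,\dots,x_n]/\C\right)$$
to $\Aut(A_n)$ and $\Aut(P_n)$. Their images are the two groups of
{\it tame} automorphisms.

Both inclusions in Theorem \ref{thm:tame} will come from one inequality. Let
$\sigma:A_n\to P_n$ be the linear bijection
$\xh^\alpha\yh^\beta\mapsto x^\alpha y^\beta$.

\begin{thm}\label{thm:symbol}
Let $g\in G_n$, and let $z$ be one of the generators $x_i,y_i$. Then the
elements $Z:=\rho^P_n(g)(z)$ and $\Zh:=\rho^A_n(g)(\hat z)$ satisfy
$$\deg\left(\sigma(\Zh)-Z\right)\le\deg Z-2\,\,.$$
\end{thm}

Exchanging two generators of $A_n$ produces an error of degree lower by two,
so one is tempted to argue by induction on the length of $g$. The obstacle is
that a transvection can cancel many leading terms, after which the errors are
no longer visibly small. We remove it by letting $A_n$ act on a commutative
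field. After a conjugation which does not affect the two highest degrees, the
images of the $\xh_i$ become exactly the operators of multiplication by the
images of the $x_i$. A transvection then produces no error at all, and only
the Fourier transform in one variable has to be examined.

\subsection{Earlier work}

For $n=1$, Theorem \ref{thm:tame} follows from the description of both groups
as amalgamated products (see \cite{Jung,Dixmier,ML}). For general $n$, the
proof in \cite{BK} passes to a finitely generated coefficient ring and reduces
it modulo large primes, a method also developed by Y.~Tsuchimoto
\cite{Tsuchimoto}. One determines the center of the reduced Weyl algebra,
computes the Frobenius-twisted action of elementary automorphisms on it, and
proves that restriction to the center is injective. None of these steps is
needed here, which answers the question raised at the end of Section 7 of
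\cite{BK}. We know of no earlier proof in characteristic zero. The preprint
\cite{KEY} on the full automorphism groups takes Theorem \ref{thm:tame} as an
input.

Our tools are classical. Changing coordinates in a WKB expansion by partial
Fourier transforms is the idea of Maslov's canonical operator \cite{MF}, and
formal stationary phase is explained, for instance, in \cite{EKP}. The closest
relative of Proposition \ref{prop:fourier} is the computation of the local
Fourier transform of a formal connection in one variable
\cite{BE,Fang,Sabbah,GS}; see \cite{PS} for its use in comparing the actions of
$\Aut(A_1)$ and $\Aut(P_1)$. The identity in the proof of Lemma
\ref{lmm:deg} is a case of the formula for the differential of the action of
$\Sp(2n)$ on symmetric matrices \cite{Siegel}. What we add is the observation
that, on a Lagrangian subspace with {\it indeterminate slopes}, this identity
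makes the stationary phase expansion converge with respect to the degree, in
all polynomial Darboux coordinates.

\section{The Weyl algebra acting on Laurent series}

\subsection{The representation}

Let $\k$ be an algebraic closure of the field of rational functions over $\C$
in $3n$ variables $u_i,v_i,s_i$, and put
$$K:=\k((t^{-1}))\,\,.$$
The degree of an element of $K$ is the highest exponent of $t$ in it, and
$\deg 0=-\infty$. A series in $K$ converges if the degrees of its terms tend
to $-\infty$. We embed $P_n$ in $K$ by $x_i=tu_i$, $y_i=tv_i$, so that every
polynomial keeps its usual degree. The partial derivatives in $u_i,v_i,s_i$
extend uniquely to commuting derivations of $\k$, and act on $K$
coefficientwise. Put
$$\frac{\partial}{\partial x_i}:=t^{-1}\frac{\partial}{\partial u_i}\,,\qquad
\frac{\partial}{\partial y_i}:=t^{-1}\frac{\partial}{\partial v_i}\,,\qquad
D_i:=\frac{\partial}{\partial x_i}+s_i\frac{\partial}{\partial y_i}\,,$$
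and let $L$ be the $K$-span of the derivations $D_1,\dots,D_n$.

An {\it operator} is a $\C$-linear map $B:K\to K$; elements of $K$ are regarded
as multiplication operators. We write $\deg B\le d$ if
$\deg B(a)\le\deg a+d$ for all $a\in K$. Thus $\deg D_i\le-1$ and
$\deg\partial/\partial s_i\le0$. Call an operator {\it admissible} if it has
the form
$$c+R,\qquad c\in K,\quad\deg c=0,\quad\deg R\le-2\,\,.$$
Admissible operators form a group, the inverse being
$\sum_{m\ge0}(-c^{-1}R)^mc^{-1}$.

The $D_i$ commute, $D_i(x_j)=\delta_{ij}$ and $D_i(y_j)=s_i\delta_{ij}$. Hence
$A_n$ acts on $K$ by
$$\xh_i\mapsto x_i,\qquad\yh_i\mapsto y_i+D_i\,\,.$$
We use the same letter for an element $b\in A_n$ and for its operator.
Expanding the monomials $x^\alpha(y+D)^\beta$ gives
\begin{equation}\label{eq:symbol}
\deg\left(b-\sigma(b)\right)\le\deg\sigma(b)-2\,\,.
\end{equation}

\subsection{A degree estimate}

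The slopes $s_i$ were introduced for the sake of the next lemma. By
{\it Darboux coordinates} we mean the images $X_i,Y_i$ of $x_i,y_i$ under an
automorphism of the Poisson algebra $P_n$.

\begin{lmm}\label{lmm:deg}
Let $X_i,Y_i$ be Darboux coordinates, and let $\nabla\in L$ satisfy
$\nabla(X_i)=\delta_{1i}$ for all $i$. Then $h:=\nabla(Y_1)$ is nonzero, and
$$\deg\nabla\le\tfrac12\deg h-1\,\,.$$
\end{lmm}

{\bf Proof}: Write $\nabla=\sum_im_iD_i$ with $m_i\in K$, not all zero. It
suffices to show that
\begin{equation}\label{eq:siegel}
m_j^2=\partial h/\partial s_j\,,\qquad1\le j\le n\,\,,
\end{equation}
since this gives $h\ne0$ and $\deg m_j\le\frac12\deg h$.

On the $K$-span of the $\partial/\partial x_i,\partial/\partial y_i$ we have
the symplectic form
\begin{align*}
\omega(\xi,\eta)&:=\sum_i\bigl(\xi(x_i)\eta(y_i)-\xi(y_i)\eta(x_i)\bigr)\\
&\phantom{:}=\sum_i\bigl(\xi(X_i)\eta(Y_i)-\xi(Y_i)\eta(X_i)\bigr)\,\,;
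\end{align*}
the two sums agree because the Jacobian matrix of $(X,Y)$ is symplectic. Take
$\xi=\nabla$ and
$$\eta=\left[\frac{\partial}{\partial s_j},\nabla\right]
=\sum_i\frac{\partial m_i}{\partial s_j}D_i+m_j\frac{\partial}{\partial y_j}\,\,.$$
The first sum equals $m_j^2$, as $\omega(D_i,D_l)=0$ and
$\omega(D_i,\partial/\partial y_j)=\delta_{ij}$. The polynomials $X_i,Y_i$ do
not involve $s_j$, so $\eta(X_i)=0$ and $\eta(Y_1)=\partial h/\partial s_j$.
Hence the second sum equals $\partial h/\partial s_j$. $\Box$

\section{The Fourier transform in one variable}

\subsection{Gaussian integrals}\label{sec:gauss}

Fix $h\in K^\times$, and give a new variable $\lambda$ the degree
$-\frac12\deg h$. Let $E\subset K[[\lambda]]$ be the $K$-vector space of series
$$f=e^{h\lambda^2/2}\sum_{m\ge0}f_m\lambda^m,\qquad f_m\in K,\quad
\deg(f_m\lambda^m)\to-\infty\,\,.$$
By the binomial series, $t^{\deg h}/h$ has a square root $c\in K$, of degree
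zero. Define the Gaussian moments and the integral by
$$\mu_0:=c,\quad\mu_1:=0,\quad\mu_{m+1}:=-\frac mh\,\mu_{m-1},\qquad
\int f:=\sum_{m\ge0}f_m\mu_m\in K\,\,.$$
The odd moments vanish and $\deg\mu_m\le\deg\lambda^m$, so the sum converges.
Operators on $K$ will act on $K[[\lambda]]$ coefficientwise.

\begin{lmm}\label{lmm:gauss}
The space $E$ is stable under $\lambda$, $\partial_\lambda$ and every
$\xi\in L$. The integral is $K$-linear, and
$$\int\partial_\lambda f=0,\qquad\int\xi(f)=\xi\left(\int f\right)\,\,.$$
\end{lmm}

{\bf Proof}: On the factor $\sum f_m\lambda^m$ the three operations act as
$\lambda$, $\partial_\lambda+h\lambda$ and $\xi+\frac12\xi(h)\lambda^2$. Each
raises degrees by a bounded amount. So they preserve $E$, and the identities
can be checked term by term. By linearity and the Leibniz rule we may take
$f=e^{h\lambda^2/2}\lambda^m$. The first identity is then the recursion for the
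moments. For even $m$, the moment $\mu_m$ is an integer multiple of
$ch^{-m/2}$, and $\xi(c)=-c\,\xi(h)/2h$ because $\xi(t)=0$. Hence for all $m$
$$\xi(\mu_m)=-\frac{m+1}{2h}\,\xi(h)\,\mu_m=\tfrac12\,\xi(h)\,\mu_{m+2}\,\,,$$
which is the second identity. $\Box$

\subsection{The intertwining operator}

\begin{prop}\label{prop:fourier}
Let $X_i,Y_i$ be Darboux coordinates, and let $\nabla_i\in L$ be such that the
operators $X_i$ and $Q_i:=Y_i+\nabla_i$ satisfy the relations of $\xh_i$ and
$\yh_i$. Then there are $\nabla'_1,\dots,\nabla'_n\in L$ and an admissible
operator $V$ such that the conjugation $B\mapsto VBV^{-1}$ sends
$$Q_1\mapsto Y_1,\qquad-X_1\mapsto-X_1+\nabla'_1\,\,,$$
$$X_j\mapsto X_j,\qquad Q_j\mapsto Y_j+\nabla'_j\qquad(j\ge2)\,\,.$$
\end{prop}

{\bf Proof}: Put $\nabla:=\nabla_1$ and $h:=\nabla(Y_1)$. Since
$\nabla(X_i)=[Q_1,X_i]=\delta_{1i}$, Lemma \ref{lmm:deg} applies. We use the
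integral attached to this $h$, and define
$$W:=e^{-\lambda Y_1}e^{\lambda Q_1}:K\to K[[\lambda]],\qquad
V(a):=\int W(a)\,\,.$$
The definition of $W$ and the relations $[Q_1,X_j]=\delta_{1j}$,
$[Q_1,Q_j]=0$, $[Q_j,Y_1]=\nabla_j(Y_1)$ give, for $1\le j\le n$,
\begin{equation}\label{eq:W}
\begin{aligned}
\partial_\lambda W&=WQ_1-Y_1W\,\,,\\
WX_j&=(X_j+\delta_{1j}\lambda)\,W\,\,,\\
WQ_j&=(Q_j+\nabla_j(Y_1)\lambda)\,W\,\,.
\end{aligned}
\end{equation}

{\bf First step}: $V$ is well defined and admissible. We have
\begin{equation}\label{eq:taylor}
W(a)=e^{h\lambda^2/2}\,
\exp\Bigl(\,\sum_{m\ge1}\frac{\lambda^{m+2}\nabla^m(h)}{(m+2)!}\Bigr)
\sum_{m\ge0}\frac{\lambda^m\nabla^m(a)}{m!}\,\,.
\end{equation}
Indeed, the right side is $e^{\varphi}e^{\lambda\nabla}(a)$, where
$\partial_\lambda\varphi=e^{\lambda\nabla}(Y_1)-Y_1$. As $e^{\lambda\nabla}$ is
a ring homomorphism, $e^{\varphi}e^{\lambda\nabla}$ satisfies the first
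equation of (\ref{eq:W}), and it agrees with $W$ at $\lambda=0$.

By Lemma \ref{lmm:deg}, each application of $\lambda\nabla$ lowers the degree
by at least one. Since $\deg(h\lambda^2)=0$, we get
$$\deg\left(\lambda^{m+2}\nabla^m(h)\right)\le-m,\qquad
\deg\left(\lambda^m\nabla^m(a)\right)\le\deg a-m\,\,.$$
Expand the product of the last two factors in (\ref{eq:taylor}), and sort the
terms by the total number $N$ of occurrences of $\nabla$. For each $N$ there
are finitely many terms. They have degree at most $\deg a-N$, and their
exponent of $\lambda$ has the parity of $N$. Therefore $W(a)\in E$. The term
with $N=0$ has integral $ca$, and those with $N=1$ have integral zero. Thus
$\deg(V-c)\le-2$.

{\bf Second step}: the conjugation formulas. Put $V_1(a):=\int\lambda W(a)$.
Integrating (\ref{eq:W}) with the help of Lemma \ref{lmm:gauss}, we obtain
$$VQ_1=Y_1V,\qquad VX_j=X_jV+\delta_{1j}V_1,\qquad
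VQ_j=Q_jV+\nabla_j(Y_1)V_1\,\,.$$
Comparing the first equation with the third for $j=1$ gives
$V_1=-h^{-1}\nabla V$. The required formulas follow, with
$$\nabla'_1:=h^{-1}\nabla,\qquad
\nabla'_j:=\nabla_j-\nabla_j(Y_1)\,h^{-1}\nabla\quad(j\ge2)\,\,.\qquad\Box$$

\section{Comparison of tame automorphisms}

For $g\in G_n$, denote by $X_i,Y_i$ the images of $x_i,y_i$ under
$\rho^P_n(g)$, and by $\Xh_i,\Yh_i$ the images of $\xh_i,\yh_i$ under
$\rho^A_n(g)$.

\begin{prop}\label{prop:normal}
For every $g\in G_n$ there are $\nabla_1,\dots,\nabla_n\in L$ and an admissible
operator $U$ such that
$$U\Xh_iU^{-1}=X_i,\qquad U\Yh_iU^{-1}=Y_i+\nabla_i,\qquad1\le i\le n\,\,.$$
\end{prop}

{\bf Proof}: Let $\Phi_i\in\Sp(2n,\C)$ be the substitution
$x_i\mapsto y_i$, $y_i\mapsto-x_i$ which fixes the other generators. It has
order four. Recall that $\Sp(2n,\C)$ is generated by the $\Phi_i$ and the $T_F$
for quadratic forms $F$.\footnote{The maps $z\mapsto z+\kappa\{z,\ell\}\ell$,
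for linear forms $\ell$ and scalars $\kappa$, generate the symplectic group
\cite[Theorem 3.25]{Artin}. If $\ell$ involves only the $x_i$, this map is
$T_{\kappa\ell^2/2}$. Any other $\ell$ is brought to that form by a quadratic
$T_F$ removing its $x$-part, followed by $\Phi_1\cdots\Phi_n$.}
So, without changing $\rho^A_n(g)$ or $\rho^P_n(g)$, we may assume that $g$ is
a product of transvections and of the $\Phi_i$. We use induction on the number
of factors. For $g=1$ take $U=1$ and $\nabla_i=D_i$.

Passing from $g$ to $gT_F$ adds $(\partial_iF)(X)$ to $Y_i$ and
$(\partial_iF)(\Xh)$ to $\Yh_i$. Since
$U(\partial_iF)(\Xh)U^{-1}=(\partial_iF)(X)$, the same $U$ and $\nabla_i$ work.

Passing from $g$ to $g\Phi_1$ replaces $(X_1,Y_1)$ by $(Y_1,-X_1)$, and
$(\Xh_1,\Yh_1)$ by $(\Yh_1,-\Xh_1)$. The operators $X_i$ and $Y_i+\nabla_i$
satisfy the Weyl relations, being conjugate to $\Xh_i$ and $\Yh_i$. By
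Proposition \ref{prop:fourier}, the operator $VU$ and the derivations
$\nabla'_i$ work. The other $\Phi_i$ are treated by renumbering the pairs
$(X_i,Y_i)$. $\Box$

\medskip

{\bf Proof of Theorem \ref{thm:symbol}}: We may assume that $z=x_i$, since the
case $z=y_i$ follows on replacing $g$ by $g\Phi_i$. Let $d$ be the larger of
$\deg Z$ and $\deg\sigma(\Zh)$. Proposition \ref{prop:normal} gives $U\Zh=ZU$
for an admissible $U=c+R$, that is,
$$\Zh-Z=c^{-1}(ZR-R\Zh)\,\,.$$
By (\ref{eq:symbol}) we have $\deg\Zh\le d$, so the right side has degree at
most $d-2$. Using (\ref{eq:symbol}) again, we get
$\deg(\sigma(\Zh)-Z)\le d-2$. In particular, both $Z$ and $\sigma(\Zh)$ have
degree $d$. $\Box$

\medskip

{\bf Proof of Theorem \ref{thm:tame}}: Let $g$ lie in either kernel, and let
$z$ be any generator. One of the polynomials $Z$, $\sigma(\Zh)$ equals $z$. By
Theorem \ref{thm:symbol} both have degree one, and their difference is a
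polynomial of negative degree, hence zero. So $Z=z$ and $\Zh=\hat z$, and $g$
lies in both kernels. $\Box$

\section{On the scope of the argument}

The proof holds word for word over any field of characteristic zero in place
of $\C$. The bound in Theorem \ref{thm:symbol} cannot be improved: for $n=1$
the word $T_{x^2/2}\,\Phi_1\,T_{x^3/3}$ sends $y$ to $Z=(x+y)^2-x$, and
$\sigma(\Zh)=Z+1$.

The operator $U$ is built from a factorization of $g$ into elementary
automorphisms. The argument therefore says nothing about automorphisms which
are not tame, and we make no claim about the conjecture of \cite{BK} on the
full groups $\Aut(A_n)$ and $\Aut(P_n)$.

\end{document}
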